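\documentclass[11pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Id}{\mathrm{Id}}

\title[A short proof of the regularity of the geodesic flow]{A short proof of the regularity of the \\ geodesic flow on submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof, the same for all $k\geq 2$, of Lange's theorem that $\cC^k$ submanifolds of $\R^n$ have a $\cC^{k-1}$ geodesic flow.
\end{abstract}

\maketitle

\section{Introduction}

On a submanifold of Euclidean space the geodesic flow describes the motion of a particle whose acceleration is everywhere normal to the submanifold. If the submanifold is smooth, then so is this flow. If it has only finitely many derivatives, one can ask how many of them the flow retains. This question goes back to Hartman \cite{Ha50}. For its counterpart for abstract Riemannian metrics see e.g.\ \cite{Min15,ST18}.

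The metric induced on a $\cC^k$ submanifold is of class $\cC^{k-1}$, so its geodesic equation has coefficients of class $\cC^{k-2}$. For $k\geq 3$ general ODE theory therefore provides a $\cC^{k-2}$ flow. For $k=2$ it only provides the existence of solutions, and for a general $\cC^1$ metric these need be neither unique \cite{Ha50} nor locally length minimizing \cite{HW51}. Lange \cite{La24} showed that submanifolds gain one derivative over this count. The purpose of this note is to give a simpler proof of his result, in the following form.

\begin{thm}\label{thm:main}
Let $k\geq 2$ and let $M\subset\R^n$ be a $\cC^k$ submanifold. Every $v\in TM$ is the initial velocity of exactly one maximal solution $\gamma_v$ of the geodesic equation, and $\gamma_v$ has constant speed and is locally length minimizing. The set $V$ of all $(t,v)$ such that $\gamma_v(t)$ is defined is open in $\R\times TM$, and the geodesic flow
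\[
\phi\colon V\to TM,\qquad \phi(t,v)=\gamma_v'(t),
\]
is of class $\cC^{k-1}$. Consequently, the exponential map $\exp(v)=\gamma_v(1)$ is of class $\cC^{k-1}$ on the open set $W=\{v\in TM \mid (1,v)\in V\}$.
\end{thm}

This contains \cite[Theorem~1.1]{La24}, where uniqueness is asserted among the locally length minimizing solutions. For surfaces in $\R^3$ the uniqueness of solutions and the regularity of the exponential map at a fixed base point are due to Hartman \cite[Theorems~1 and~2]{Ha50}. We refer to \cite{La24} for the sharpness of the theorem and for H\"older variants, which we do not treat here.

The proof in \cite{La24} expresses the derivative of the flow by Jacobi fields and obtains the extra derivative from the Gau\ss{} equation. This works directly for $k\geq 4$, and for $k=3$ with a refined theorem on mixed partial derivatives. The case $k=2$ is reached by smooth approximation. It requires a uniform injectivity radius estimate, the non-branching of geodesics that follows from the curvature bounds in \cite{KL21}, and an equicontinuity estimate for Jacobi fields.

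Our proof involves neither curvature nor approximation, and it has no case distinction. We leave the derivative in the condition ``$\gamma''$ is normal'' unexpanded. The geodesic equation then has the form
\begin{equation}\label{eq:abc}
a(z)\,\frac{d}{dt}\,b(z)=c(z),
\end{equation}
where $a$, $b$ and $c$ are of class $\cC^{k-1}$. For two solutions $p(t)$ and $q(t)$ the product rule shows that $a(p)(b(q)-b(p))$ solves a \emph{linear} differential equation. Uniqueness and regularity can both be read off from this, see Lemma~\ref{lem:flow}. Local minimality follows independently from an integration by parts, see Lemma~\ref{lem:min}. Apart from calculus we only use the textbook statements in Fact~\ref{fact:ode}.

The closest precedent for Lemma~\ref{lem:flow} is a criterion of Hartman \cite{Ha59}, \cite[Section~V.6]{Ha82}: a continuous system $z'=G(z)$ has a unique $\cC^1$ flow if, for some continuous invertible matrix function $A$, the forms $A(dz-G\,dt)$ have continuous exterior derivatives in the sense of Stokes' formula. See also \cite{Ha83} on the $\cC^1$ dependence of geodesics of $\cC^1$ metrics. The $\cC^1$ case of Lemma~\ref{lem:flow} is the instance of this criterion given by the forms $a\,db-c\,dt$. We do not use the criterion. Our point is that the geodesic equation has the shape \eqref{eq:abc}, and that this shape permits a direct proof in every order of differentiability. Comparing two solutions by means of Hadamard's lemma is the classical way to prove differentiable dependence for $\cC^1$ vector fields \cite[Section~V.3]{Ha82}. The proof of Lemma~\ref{lem:min} rests on a form of Federer's inequality for sets of positive reach \cite[Theorem~4.18]{Fe59}, and energy comparisons of this kind are known from the study of geodesics on such sets, cf.\ \cite{Ca88,Ca91}.

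\section{Preliminaries and proof of local minimality}\label{sec:prelim}

Throughout, $M\subset \R^n$ is an embedded $m$-dimensional $\cC^k$ submanifold with $k\geq 2$. A prime denotes the derivative with respect to time, and we write $\phi_t=\phi(t,\cdot)$ for a flow $\phi$.

\subsection{Geodesic equation}\label{sub:equation}
Up to an isometry of $\R^n$, each point of $M$ has an open neighborhood in $M$ that is parametrized by a $\cC^k$ map $f(x)=(x,h(x))$ on an open ball $U\subset\R^m$, with $D^2f$ bounded. The maps $(x,y)\mapsto (f(x),Df(x)y)$ on $U\times\R^m$ then form a $\cC^{k-1}$ atlas of $TM$. The induced metric is $g=Df^{\top}Df$, and its Christoffel symbols satisfy
\[
\sum_{s} g_{ls}\Gamma^s_{ij}=\tfrac12(\partial_i g_{jl}+\partial_j g_{il}-\partial_l g_{ij})=\langle \partial_l f,\partial_i\partial_j f\rangle .
\]
For a $\cC^2$ curve $\gamma=f\circ x$ we have $\gamma''=Df(x)x''+D^2f(x)(x',x')$. Hence, after multiplication by $g$, the geodesic equation $x_s''+\sum_{i,j}\Gamma^s_{ij}x_i'x_j'=0$ becomes
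\begin{equation}\label{eq:normal}
Df(x)^{\top}\gamma''=0 .
\end{equation}
In other words, $\gamma''$ is normal to $M$. In particular, solutions have constant speed.

As a first order system for $z=(x,y)\in U\times\R^m$, equation \eqref{eq:normal} reads $x'=y$ and $Df(x)^{\top}(Df(x)y)'=0$. This is \eqref{eq:abc} with the $\cC^{k-1}$ maps
\begin{equation}\label{eq:data}
a(z)=\begin{pmatrix}\Id&0\\0&Df(x)^{\top}\end{pmatrix},\quad
b(z)=\begin{pmatrix}x\\ Df(x)y\end{pmatrix},\quad
c(z)=\begin{pmatrix}y\\0\end{pmatrix}.
\end{equation}
The $2m\times 2m$ matrix $a\,Db$ is block triangular with diagonal blocks $\Id$ and $g$, so it is invertible.

\subsection{Dependence on initial conditions}
We need two standard statements, see \cite[Sections~II.2, IV.1, V.2 and~V.4]{Ha82}.

\begin{fact}\label{fact:ode}
\textup{(i)} A continuous vector field on an open subset of $\R^d$ has an integral curve through every point. If its integral curves are determined by their initial values, then its maximal flow has an open domain and is continuous.

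\textup{(ii)} Let $A(t,\lambda)$ be a square matrix of class $\cC^j$, $j\geq 0$, where $t$ ranges over an open interval containing $0$ and $\lambda$ over an open subset of a Euclidean space. Then there is a matrix $X(t,\lambda)$ of class $\cC^j$ on the same domain, the fundamental matrix, such that every solution of $w'=A(t,\lambda)w$ satisfies $w(t)=X(t,\lambda)w(0)$.
\end{fact}

\subsection{Local minimality}
The minimizing property does not depend on any information about the flow.

\begin{lem}\label{lem:min}
Every solution $\gamma$ of the geodesic equation on $M$ is locally length minimizing.
\end{lem}

\begin{proof}
Around a given time choose a compact interval $J$ such that $\gamma(J)\subset f(U)$ for a parametrization $f$ as above. There is a constant $C$ with
\begin{equation}\label{eq:reach}
\langle\gamma''(t),q-\gamma(t)\rangle\leq C\,|q-\gamma(t)|^2\qquad\text{for all } t\in J,\ q\in M.
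\end{equation}
Indeed, if $\gamma(t)=f(x)$ and $q=f(\tilde x)$, then by Taylor's formula $q-\gamma(t)$ differs from the tangent vector $Df(x)(\tilde x-x)$ by at most a constant times $|\tilde x-x|^2\leq|q-\gamma(t)|^2$, and $\gamma''$ is normal and bounded on $J$. The points $q\in M\setminus f(U)$ stay a fixed positive distance away from $\gamma(J)$, so for them the Cauchy--Schwarz inequality suffices.

Let $J_0\subset J$ be a compact interval of length $\tau>0$ with $2C\tau^2\leq 1$. Let $\sigma\colon J_0\to M$ be a rectifiable curve with the same endpoints as $\gamma|_{J_0}$, parametrized with constant speed. The Lipschitz map $\eta=\sigma-\gamma$ vanishes at both ends of $J_0$. Thus $|\eta|^2\leq\tau\int|\eta'|^2$ and so $\int|\eta|^2\leq\tau^2\int|\eta'|^2$, where all integrals are over $J_0$. Since both curves have constant speed, an integration by parts and \eqref{eq:reach} show that their lengths satisfy
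\begin{align*}
\frac{L(\sigma)^2-L(\gamma|_{J_0})^2}{\tau}
&=\int\big(|\gamma'+\eta'|^2-|\gamma'|^2\big)
=\int|\eta'|^2-2\int\langle\gamma'',\eta\rangle\\
&\geq(1-2C\tau^2)\int|\eta'|^2\geq 0. \qedhere
\end{align*}
\end{proof}

\section{Uniqueness and regularity}\label{sec:flow}

If $a$, $b$ and $c$ are of class $\cC^r$ and $a\,Db$ is invertible, then the solutions of \eqref{eq:abc} are the integral curves of the vector field
\[
G=(a\,Db)^{-1}c,
\]
which in general is only of class $\cC^{r-1}$. The next lemma says that the flow does not share this loss of a derivative.

\begin{lem}\label{lem:flow}
Let $\Omega\subset\R^d$ be open and let $a\colon\Omega\to\R^{d\times N}$, $b\colon\Omega\to\R^N$ and $c\colon\Omega\to\R^d$ be of class $\cC^r$, $r\geq1$, with $a\,Db$ everywhere invertible. Then through each point of $\Omega$ there is a unique maximal solution of \eqref{eq:abc}, and the resulting flow $\phi$ is defined and of class $\cC^r$ on a neighborhood of $\{0\}\times\Omega$.
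\end{lem}

\begin{proof}
The claims are local, so we may replace $\Omega$ by a small ball around a given point. For $u\in\{a,b,c\}$ and $p,q\in\Omega$ we have
\[
u(q)-u(p)=u_{pq}[q-p],\qquad\text{where}\quad u_{pq}=\int_0^1Du\big(p+s(q-p)\big)\,ds .
\]
Here square brackets enclose the argument of a linear map. We define $d\times d$ matrices $S(p,q)$ and $R(p,q)$ by
\begin{align*}
S(p,q)\,\xi&=a(p)\,b_{pq}[\xi],\\
R(p,q)\,\xi&=Da(p)[G(p)]\;b_{pq}[\xi]-a_{pq}[\xi]\;Db(q)[G(q)]+c_{pq}[\xi].
\end{align*}
Only first derivatives of $a$, $b$ and $c$ occur, so $S$ and $R$ are of class $\cC^{r-1}$ in $(p,q)$. Since $S(p,p)=a(p)Db(p)$, we can shrink the ball so that $S$ is invertible on $\Omega\times\Omega$.

Let $p=p(t)$ and $q=q(t)$ be two solutions on an open interval containing $0$, and set
\[
w=a(p)\big(b(q)-b(p)\big)=S(p,q)(q-p).
\]
The product rule and the equations $a(p)\,b(p)'=c(p)$ and $a(q)\,b(q)'=c(q)$ give
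\[
w'=a(p)'\big(b(q)-b(p)\big)-\big(a(q)-a(p)\big)\,b(q)'+c(q)-c(p).
\]
The right hand side equals $R(p,q)(q-p)$. Hence $w$ solves the linear equation
\begin{equation}\label{eq:linear}
w'=R(p,q)\,S(p,q)^{-1}\,w ,
\end{equation}
whose coefficients are continuous in $t$. If $p(0)=q(0)$, then $w(0)=0$, so $w$ vanishes identically and $p=q$. This proves uniqueness. By Fact~\ref{fact:ode}(i) the flow $\phi$ is defined and continuous on $I\times B$ for an open interval $I$ containing $0$ and an open ball $B$ around the given point.

Now suppose that $\phi$ is of class $\cC^j$ on $I\times B$ for some $0\leq j\leq r-1$. For $p_0,q_0\in B$ consider \eqref{eq:linear} along the solutions $p=\phi_t(p_0)$ and $q=\phi_t(q_0)$. Its coefficients are of class $\cC^j$ in $(t,p_0,q_0)$, and by Fact~\ref{fact:ode}(ii) so is its fundamental matrix $X(t,p_0,q_0)$. The identity $w(t)=X(t,p_0,q_0)w(0)$ says that
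\[
\phi_t(q_0)-\phi_t(p_0)=H(t,p_0,q_0)\,(q_0-p_0)
\]
with the $\cC^j$ matrix
\[
H(t,p_0,q_0)=S\big(\phi_t(p_0),\phi_t(q_0)\big)^{-1}\,X(t,p_0,q_0)\,S(p_0,q_0).
\]
As $H$ is continuous, $\phi_t$ is differentiable at $p_0$ with $D\phi_t(p_0)=H(t,p_0,p_0)$. This derivative is of class $\cC^j$ in $(t,p_0)$, and so is $\partial_t\phi=G\circ\phi$. Therefore $\phi$ is of class $\cC^{j+1}$ on $I\times B$. By induction it is of class $\cC^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Lemma~\ref{lem:flow} with $r=k-1$ to the maps \eqref{eq:data} in each chart of $TM$. It follows that solutions of the geodesic equation exist locally and are determined by their velocity vector at any one time. Hence each $v\in TM$ has a unique maximal solution $\gamma_v$, and $\phi_{s+t}(v)=\phi_s(\phi_t(v))$ whenever the right hand side is defined. By Section~\ref{sub:equation} and Lemma~\ref{lem:min} the curve $\gamma_v$ has constant speed and is locally length minimizing.

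Let $(t,v)\in V$. The orbit segment from $v$ to $\phi_t(v)$ is compact. By Lemma~\ref{lem:flow} it therefore has an open neighborhood $O\subset TM$ such that $\phi$ is defined and of class $\cC^{k-1}$ on $(-\varepsilon,\varepsilon)\times O$ for some $\varepsilon>0$. Fix an integer $l>|t|/\varepsilon$. For $(s,\tilde v)$ close to $(t,v)$ we have $|s|/l<\varepsilon$, and by continuity $\tilde v$ and its first $l$ iterates under $\phi_{s/l}$ lie in $O$. Thus $\phi(s,\tilde v)=(\phi_{s/l})^l(\tilde v)$ is defined and of class $\cC^{k-1}$ near $(t,v)$. This shows that $V$ is open and that $\phi$ is of class $\cC^{k-1}$. Finally, $\exp$ is the composition of $\phi_1$ with the projection $TM\to M$.
\end{proof}

\begin{rem}
The uniqueness and regularity statements hold with the same proof for a $\cC^k$ submanifold, $k\geq2$, of a manifold with a $\cC^k$ Riemannian metric $\bar g$. In an ambient chart \eqref{eq:normal} turns into
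\[
Df(x)^{\top}\,\bar g(\gamma)\,\big(\gamma''+\bar\Gamma_\gamma(\gamma',\gamma')\big)=0,
\]
where the Christoffel symbols $\bar\Gamma$ of $\bar g$ are of class $\cC^{k-1}$. It suffices to absorb $\bar g$ into $a$ and the term with $\bar\Gamma$ into $c$. In \cite{La24} this extension is obtained for $k\geq 3$ from Nash's embedding theorem.
\end{rem}

\end{document}
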